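\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\nf{n_{\!f}}
\def\Im{\mathop{\rm Im}}
\def\cQ{{\cal Q}}
\def\cK{{\cal K}}
\def\cP{{\cal P}}
\def\eps{\epsilon}

\begin{document}

\title{Collisional energy loss in QCD:\\ a sum rule and the all-order result at large $\nf$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The collisional energy loss of a fast parton in the hot quark gluon plasma is calculated from the complete one-loop gluon propagator, without the hard thermal loop approximation. At infinite energy a sum rule reduces it to $dE/dx=\frac12C_R\int dQ^2\,\alpha\,m^2/(Q^2+m^2)$, where the coupling $\alpha$ and the asymptotic gluon mass $m$ both run as in the vacuum. For a large number $\nf$ of flavors, this exchange is the entire energy loss. In that limit the loss of an ultrarelativistic heavy quark is obtained to all orders in $\alpha\nf$, up to power corrections. The two scales of the coupling and the term of order $\alpha^3$, which the formulae of Peshier and of Peign\'e and Peshier leave open, follow in closed form. At finite $\nf$ the sum rule fixes the infrared scale in Peshier's formula, though only within the approximation of one dressed gluon exchange.
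\end{abstract}

\section{Introduction}

Jet quenching measures properties of the quark gluon plasma only as well as the energy loss of a fast parton is known. Besides induced radiation \cite{rad}, this loss has a collisional part \cite{Bj,BT}, which matters in particular for heavy quarks and small systems. It is proportional to $\alpha^2$ and receives contributions from momentum transfers between the screening scale and the kinematic limit. Any estimate therefore depends strongly on the scale chosen for the coupling.

Peshier \cite{P1,P2} included the running of the coupling at leading logarithmic accuracy and found $dE/dx\sim\alpha(m_D^2)T^2$ at large energy, with $m_D$ the Debye mass. Peign\'e and Peshier \cite{PP} added the constant next to the logarithm for a heavy quark. Their formula is still the reference result with running coupling; see \cite{JP} for a recent summary and \cite{Dj} for an application. In these works the running coupling is inserted into a leading order result. Its scales are known only up to factors of order one, and the corrections of order $\alpha^3$ remain undetermined. It is not even evident that the coupling keeps running below $T$, since for static fields it does not.

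Here the scales are calculated. I keep the full one-loop self-energy of the exchanged gluon and show that the integral over the energy transfer can be done exactly. At large $\nf$, a limit introduced as a test of thermal resummations by Moore \cite{Moore}, this yields the energy loss to all orders in the coupling. The main results are Eqs.~(\ref{sumrule}), (\ref{main}) and (\ref{nnlo}). I begin by recalling the formulae that they refine.

\section{The running-coupling formulae}

Let $Q^2=-t$ be the virtuality of the exchanged gluon, $C_R=\frac43$ or $3$ the Casimir of the jet, and
\begin{equation}
\alpha(Q^2)=\frac{g^2(Q^2)}{4\pi}=\frac1{b_0\ln(Q^2/\Lambda^2)}\,,\qquad
b_0=\frac{11-\frac23\nf}{4\pi}\,,\qquad
\sigma=\Big(1+\frac{\nf}6\Big)\frac{T^2}2\,.
\label{alpha}
\end{equation}
Bjorken's result is $2\pi C_R\sigma\int\alpha^2\,dQ^2/Q^2$, with fixed $\alpha$ and with cut-offs $\mu^2\sim m_D^2$ and $Q_{\max}^2\sim ET$. With a running coupling it becomes \cite{P1,P2}
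\begin{equation}
\frac{dE}{dx}=\frac{2\pi C_R\sigma}{b_0}\big[\alpha(\mu^2)-\alpha(Q_{\max}^2)\big]
\ \xrightarrow{\ E\to\infty\ }\ \frac{2\pi C_R\sigma}{b_0}\,\alpha(\mu^2)\,.
\label{peshier}
\end{equation}
Peshier took $m_D$ from the implicit equation $m_D^2=8\pi\sigma\alpha(m_D^2)$ and varied $\mu^2$ between $\frac12m_D^2$ and $2m_D^2$. This changes the limit in (\ref{peshier}) at relative order $\alpha$. He also remarked that, at fixed coupling, the hard thermal loop (HTL) result corresponds to $\mu^2=m_D^2/2$ \cite{P1}.

For a heavy quark of mass $M$ and energy $E\gg M^2/T$, Ref.~\cite{PP} gives
\begin{multline}
\frac{dE}{dx}=\frac{4\pi T^2}3\,\alpha(m_D^2)\alpha(ET)\bigg[\Big(1+\frac{\nf}6\Big)\ln\frac{ET}{m_D^2}
+\frac29\frac{\alpha(M^2)}{\alpha(m_D^2)}\ln\frac{ET}{M^2}\\
+c(\nf)+{\cal O}\Big(\alpha\ln\frac{ET}{m_D^2}\Big)\bigg].
\label{pp}
\end{multline}
At large $\nf$ the constant is $c(\nf)\to\frac16\nf(4\ln2-\frac34+c_0)$, where $c_0=\zeta'(2)/\zeta(2)-\gamma_E\approx-1.147$. As its authors point out, the constant is meaningful only for $\alpha\ln(ET/m_D^2)\ll1$, that is, when the running is a small effect.

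Equation (\ref{peshier}) was motivated in \cite{P1} by the exchange of a gluon dressed with its vacuum and thermal self-energy. The thermal part was then replaced by the cut-off $\mu$. In the next section it is kept.

\section{Collisional loss with the dressed propagator}

Consider a quark with four-momentum $\cP=(E,{\bf P})$ and mass $M$, which transfers $\cQ=(\omega,{\bf q})$ to the plasma, so that $q^2=\omega^2+Q^2$. The retarded propagators of transverse and longitudinal gluons, including the coupling, are
\begin{equation}
D_i=\frac1{Q^2/g^2(Q^2)+\pi_i(\omega,Q)}\,,\qquad i=T,L,
\label{D}
\end{equation}
where $g^2\pi_i$ is the thermal part of the self-energy. The phase space of the outgoing quark is $d\omega\,dQ^2/(16\pi^2P)$, and the gluon Wightman function is $2(1+n_B(\omega))\Im D_i$. Projecting the quark tensor $(2\cP-\cQ)^\mu(2\cP-\cQ)^\nu-Q^2g^{\mu\nu}-\cQ^\mu\cQ^\nu$ onto the polarizations gives
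\begin{gather}
\frac{dE}{dx}=\frac{C_R}{16\pi^2P^2}\int dQ^2\,d\omega\;\omega\,(1+n_B(\omega))\big[L_T\Im D_T-L_L\Im D_L\big],
\label{rate}\\
L_T=X+Q^2-4M^2,\qquad L_L=X-Q^2,\qquad X=\frac{Q^2(2E-\omega)^2}{q^2}\,.
\nonumber
\end{gather}
The physical region is $X\ge Q^2+4M^2$. For $E\to\infty$ at fixed $\omega$ and $Q$, both $L_i$ tend to $4E^2Q^2/q^2$. Since $\Im D_i$ is odd in $\omega$, the Bose factor drops out, and for any type of jet
\begin{equation}
\frac{dE}{dx}=\frac{C_R}{4\pi^2}\int dQ^2\int_0^\infty d\omega\,\omega\,\frac{Q^2}{q^2}\Im F\,,\qquad F=D_T-D_L\,.
\label{eik}
\end{equation}

\paragraph{The self-energy.}
The one-loop thermal self-energy is the forward scattering amplitude on thermal partons of momentum $\cK=(k,{\bf k})$ and spin $s=\frac12$ or $1$. With $\kappa=\cK\cdot\cQ$,
\begin{multline}
\pi^{\mu\nu}=\sum_sN_s\int\!\frac{d^3k}{(2\pi)^32k}\,\frac{n_s(k)}{4\kappa^2-Q^4}
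\Big[4Q^2\cK^\mu\cK^\nu+4\kappa(\cK^\mu\cQ^\nu+\cQ^\mu\cK^\nu)-4\kappa^2g^{\mu\nu}\\
-(4s^2-1)Q^2(Q^2g^{\mu\nu}+\cQ^\mu\cQ^\nu)\Big].
\label{tensor}
\end{multline}
Here $N_{1/2}=4\nf$, $N_1=12$, and $n_s$ is the Fermi or Bose distribution. For the gluon loop I use the gauge independent self-energy of the pinch technique, which equals that of the background Feynman gauge \cite{PT}.\footnote{Its integrand is proportional to $[(2\cK+\cQ)^\mu(2\cK+\cQ)^\nu+4(\cQ^2g^{\mu\nu}-\cQ^\mu\cQ^\nu)]/[\cK^2(\cK+\cQ)^2]-2g^{\mu\nu}/\cK^2$. The vacuum part gives (\ref{alpha}) with $\Lambda^2=\Lambda^2_{\overline{\rm MS}}\exp[(201-10\nf)/(99-6\nf)]$. The large-$\nf$ results involve only the quark loop and do not depend on this choice.}
The $\pi_i$ are defined by $\pi^{\mu\nu}=\pi_TP_T^{\mu\nu}-\pi_Le^\mu e^\nu$, where $P_T$ projects onto the two spatial directions orthogonal to $\bf q$, and $e=(q,\omega\hat{\bf q})/Q$.

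To expose the dependence on $\omega$ at fixed $Q$, choose $\cQ=(\omega,Q,0,\omega)$. Then $\kappa=\omega k^--Qk_1$, with $k^-=k-k_3\ge0$. Define
\[
B[w]=\sum_sN_s\int\!\frac{d^3k}{(2\pi)^32k}\,n_s\,w\,\Big[\frac1{2\kappa-Q^2}-\frac1{2\kappa+Q^2}\Big].
\]
Contract (\ref{tensor}) with the unit vector in direction 2, with $e$, and with the null vector $(1,0,0,1)$. Azimuthal symmetry about $\bf q$ allows the replacement of the squared transverse momentum by $2k_2^2$, and $\sum_sN_s\int d^3k\,n_s/[(2\pi)^32k]=\sigma$. One finds
\begin{gather}
\pi_T=\sigma+B\big[2k_2^2+2s^2Q^2\big],\qquad
\pi_L=-B\big[4k_2^2+\tfrac12(1-4s^2)Q^2\big],
\label{piB}\\
Q^2(\pi_T-\pi_L)=(\omega^2+Q^2)\,B\big[2(k^-)^2\big].
\label{null}
\end{gather}
The weights $w$ do not depend on $\omega$, and the denominators are linear in $\omega$. Each $B[w]$ is thus a superposition of simple poles on the real axis. It is analytic for $\Im\omega>0$, and (\ref{null}) shows that
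\begin{equation}
\pi_T=\pi_L\quad\mbox{at}\quad\omega=iQ\,.
\label{iQ}
\end{equation}
On the poles the squared transverse momentum is $Q^2(y^2-1)/4$, where $k=(qy-\omega)/2$ is the energy of the absorbing parton. With $\delta n_s=n_s(k)-n_s(k+\omega)$ this gives
\begin{equation}
\begin{split}
\Im\pi_T&=-\sum_s\frac{N_sQ^2}{128\pi}\int_1^\infty dy\,(y^2-1+8s^2)\,\delta n_s\,,\\
\Im\pi_L&=\sum_s\frac{N_sQ^2}{64\pi}\int_1^\infty dy\,(y^2-4s^2)\,\delta n_s\,.
\end{split}
\label{Im}
\end{equation}
The pole densities fall at least like $\ln\omega/\omega$. Hence $\pi_T-\sigma$ and $\pi_L$ obey unsubtracted dispersion relations, and
\begin{equation}
\pi_T(\infty)=\sigma\,,\qquad\pi_L(\infty)=0\qquad\mbox{for every }Q.
\label{infty}
\end{equation}

I need these statements in quantitative form. In what follows $C$ denotes positive constants, $N=\sum_sN_s$, and $\ell=\ln(2q/Q)$. For both statistics, $|n'|$ and $k|n''|$ are at most $CTe^{-k/2T}/k^2$. At fixed $y$ and $Q$, and for $\omega>0$, one has $|\omega\partial_\omega k|\le k$, and likewise for $k+\omega$. Writing $\delta n=-\omega\int_0^1d\xi\,n'(k+\xi\omega)$, it follows that $\delta n$ and $|\omega\partial_\omega\delta n|$ are at most $CT\omega e^{-k/2T}/[k(k+\omega)]$. Integration over $y$ yields
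\begin{equation}
|\Im\pi_i|\,,\ |\omega\partial_\omega\Im\pi_i|\ \le\ CNQ^2\,\frac{T\omega}{q^2}\Big(\frac Tq+\ell\Big).
\label{b1}
\end{equation}
Now split the dispersion integral at $\omega/2$ and $2\omega$, and use the bound on the derivative for the principal value. For real $\omega$ the result is
\begin{equation}
|\pi_i(\omega)-\pi_i(\infty)|\le CNQ^2\,\frac Tq\Big(1+\frac Tq\Big)\,\ell\,.
\label{b2}
\end{equation}
The same splitting shows that the limits (\ref{infty}) are uniform in the upper half plane. Finally, the angular integration at $\omega=0$ gives, with $x=Q/2k$,
\begin{equation}
\pi_T(0)=\sum_s\frac{N_s}{8\pi^2}\int_0^\infty dk\,k\,n_s\bigg[1-\frac{1+(8s^2-1)x^2}{2x}\ln\Big|\frac{1+x}{1-x}\Big|\bigg].
\label{static}
\end{equation}
The bracket equals $-(8s^2-\frac23)x^2+{\cal O}(x^4)$ at small $x$, is integrable at $x=1$, and is bounded at large $x$.

\paragraph{Absence of poles.}
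The function $1/D_i$ is analytic in the upper half plane and tends to a positive constant at infinity. By the argument principle it has no zeros there if its values for real $\omega$ avoid $(-\infty,0]$. By reflection it suffices to consider $\omega\ge0$. I verify this condition in two cases.

(a) {\em Large $\nf$.} Only the quark loop is kept, so $b_0=-\nf/6\pi$ and $\Lambda$ is an ultraviolet Landau pole. Let $Q,T\le2E$, and let $\Lambda/E$ exceed a sufficiently large constant. For $\omega>0$, Eq.~(\ref{Im}) gives $\Im\pi_T<0<\Im\pi_L$. The dispersion relation then gives $\pi_L(0)>0$. Using $n_F\le\min(\frac12,e^{-k/T})$ in (\ref{static}), one finds $-\pi_T(0)\le(\nf Q^2/12\pi^2)[\ln(1+T/Q)+C]$. Therefore
\begin{equation}
\frac1{D_T(0)}\ge\frac{\nf Q^2}{12\pi^2}\Big[\ln\frac\Lambda{Q+T}-C\Big]\ge\frac{\nf Q^2}{12\pi^2}\,.
\label{DT0}
\end{equation}

(b) {\em Asymptotically free QCD at weak coupling.} Let $g_T^2=g^2(T^2)\ll1$ and $Q\ge Q_0=Kg_T^2T$, with $K$ a large constant. This excludes only the non-perturbative magnetic scale, and it implies $g^2(Q^2)\le2g_T^2$. Again $\Im\pi_T<0$. Inserting $n_s\le T/k$ in (\ref{static}) gives $|\pi_T(0)|\le CTQ$, so $1/D_T(0)>0$.

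In $\Im\pi_L$, gluons with $1<y<2$ contribute negatively, by at most $CQ^2T\omega\ell/q^2$. The dispersion relation then gives $\pi_L(0)\ge-CTQ$, so $1/D_L(0)>0$. For $q\le T/\ln^2(1/g_T)$, the range $3<y<T/q$ contributes at least $Q^2T^2\omega/(Cq^3)$. This exceeds the negative part, so $\Im\pi_L>0$ for $\omega>0$. For larger $q$, Eq.~(\ref{b2}) gives $|\pi_L|\le CQ^2\ln^5(1/g_T)\ll Q^2/g^2$, so the real part of $1/D_L$ is positive.

\paragraph{The sum rule.}
In both cases $F=D_T-D_L$ is analytic and bounded in the upper half plane. Its dispersion relation, evaluated at $\omega=iQ$, reads
\[
F(iQ)-F(\infty)=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\Im F}{\omega^2+Q^2}\,.
\]
This is the integral that appears in (\ref{eik}). By (\ref{iQ}), $F(iQ)=0$, and $F(\infty)$ is given by (\ref{infty}). Hence
\begin{equation}
\int_0^\infty d\omega\,\omega\,\frac{Q^2}{q^2}\Im F=\frac\pi2\,\frac{g^2(Q^2)\,m^2(Q^2)}{Q^2+m^2(Q^2)}\,,\qquad m^2(Q^2)=\sigma g^2(Q^2)\,.
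\label{sumrule}
\end{equation}
In the HTL approximation at fixed coupling, where $m$ is the asymptotic gluon mass $m_D/\sqrt2$, this relation is known from Ghiglieri, Moore and Teaney \cite{GMT}. The use of analyticity along a light-like direction goes back to Refs.~\cite{AGZ,CH}. What is new in (\ref{sumrule}) is that it holds for the complete one-loop self-energy, at any $Q/T$, with no further thermal correction.

The coupling in (\ref{sumrule}) is the vacuum one even for $Q\ll T$. Static fields behave differently: at large $\nf$, the logarithm $\ln(T/Q)$ in (\ref{static}) cancels the vacuum logarithm, so their coupling freezes at a scale of order $T$. The same is true of the Debye mass \cite{BIR}. The energy loss escapes this freezing because it is determined by $\omega\to\infty$.

\paragraph{Infinite energy.}
Introduce
\[
\tau=\ln\frac{Q^2}{m^2(Q^2)}\,,\qquad S=\frac{Q^2}{Q^2+m^2(Q^2)}=\frac1{1+e^{-\tau}}\,.
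\]
Since $d\alpha=-b_0\alpha^2\,d\ln Q^2$, Eqs.~(\ref{eik}) and (\ref{sumrule}) give
\begin{equation}
\frac{dE}{dx}=\frac{C_R}2\int dQ^2\,\frac{\alpha\,m^2}{Q^2+m^2}=-\frac{2\pi C_R\sigma}{b_0}\int S\,d\alpha\,.
\label{inf}
\end{equation}
Integration by parts turns this into an average of the coupling with weight $dS$. In the variable $\tau$ this weight is even, with variance $\pi^2/3$, and $d\alpha/d\tau=-b_0\alpha^2/(1+b_0\alpha)$. The point $\tau=0$ is $Q=m_*$, where
\begin{equation}
m_*^2=4\pi\sigma\,\alpha(m_*^2)\,,\qquad\alpha_*\equiv\alpha(m_*^2)\,.
\label{mstar}
\end{equation}

In case (b) the integral starts at $\tau_0=\tau(Q_0)$. It equals $2\pi C_R\sigma/b_0$ times the average of $\alpha$ taken at $\max(\tau,\tau_0)$. The average of $\max(\tau,\tau_0)$ is $\ln(1+e^{\tau_0})={\cal O}(\alpha)$, so the linear term of the Taylor expansion around $\tau=0$ contributes only at order $\alpha^3$. For quark and gluon jets, respectively, the dressed exchange therefore gives
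\begin{equation}
\frac{dE_{q,g}}{dx}=\Big(\frac23\Big)^{\pm1}2\pi\Big(1+\frac{\nf}6\Big)\frac{T^2}{b_0}\,\alpha_*\,\big[1+{\cal O}(\alpha_*^2)\big].
\label{qcd}
\end{equation}
This is Peshier's formula with its cut-off determined, $\mu=m_*$. The implicit equation (\ref{mstar}) has the form he proposed, but with half the coefficient.

At finite $\nf$, however, the dressed exchange is an approximation. It omits the two-loop running, the remaining vertex and box graphs, gluon emission, and the ${\cal O}(g)$ thermal corrections \cite{CH,GMT}. Equation (\ref{qcd}) is therefore not a complete higher order result of QCD. I now turn to the limit in which nothing is omitted.

\section{All orders at large $\nf$}

Let $\nf\to\infty$ at fixed $\alpha\nf$ \cite{Moore}, so that
\[
b_0=-\frac{\nf}{6\pi}\,,\qquad\sigma=\frac{\nf T^2}{12}\,,\qquad\alpha(Q^2)=\alpha_{\overline{\rm MS}}(e^{-5/3}Q^2)\,.
\]
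Each gluon propagator is of order $1/\nf$ and each light quark loop is of order $\nf$. The self-energy of a heavy quark at order $1/\nf$ thus consists of one gluon dressed by quark loops. Gluon emission and scattering on thermal gluons are of order $1/\nf^2$. For $M\gg T$ the plasma contains no heavy antiquarks, and (\ref{rate}) with $C_R=C_F=\frac43$ is the {\em total} energy loss at this order.

Because of the Landau pole the energy must stay finite. I assume case (a) and restrict the integral to $Q\le2E$. Larger transfers need a thermal quark with $k>E$, which has Boltzmann weight below $e^{-E/T}$. The expansion parameter is
\[
\eps=\frac ME+\sqrt{\frac TE}\ll1\,.
\]
Below, errors in $dE/dx$ are quoted in units of $T^2/\nf$. They are uniform in the coupling, since only $g^2(Q^2)\le C/\nf$ is used. I divide the $Q$ integral into three regions.

\paragraph{Hard transfers, $Q>\eps^{-1/4}T$.}
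Put $p=q-\omega$, so that $\omega=Q^2/2p-p/2$ and $q=Q^2/2p+p/2$. In (\ref{Im}) one has $k\ge p/2$ and $y=1+(2k-p)/q$. Moreover, $(1+n_B(\omega))\,\delta n=n_F(k)[1-n_F(k+\omega)]$. This factor confines $k$ and $p$ exponentially to values of order $T$, and makes $\omega<0$ exponentially rare.

By (\ref{b2}) and $1/q\le2p/Q^2$, the denominators $|1/D_i|$ may be replaced by $Q^2/g^2$. Also $q$ and $\omega$ may be replaced by $Q^2/2p$, and $y$ by $1$, which removes the longitudinal term. After the integration over $k$ and $p$, these steps change the integrand in $\ln Q^2$ by ${\cal O}\big((T^2/Q^2)\ln(Q/T)\big)$. In total this is ${\cal O}(\eps^{1/2}\ln\frac1\eps)$. Setting $P=E$ costs ${\cal O}(\eps^2)$. What remains is
\[
\Im D_T=\frac{g^4\nf}{8\pi Q^2\omega}\int_{p/2}^\infty dk\,n_F\,,\qquad
L_T=\frac{4\tilde s^2}{Q^2}\Big[1-\frac{Q^2}{Q_p^2}+\frac{Q^4}{2\tilde s^2}\Big],
\]
where $\tilde s=2Ep$ and $Q_p^2=\tilde s^2/(M^2+\tilde s)$. The physical region becomes $Q<Q_p$. With $|d\omega|=Q^2dp/2p^2$, the contribution to (\ref{rate}) is $\frac12C_F\int dQ^2\,\alpha m^2W/Q^2$, where
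\begin{equation}
\begin{split}
W(Q^2)&=\int_0^\infty dp\,\varphi(p)\,\theta(Q_p-Q)\Big[1-\frac{Q^2}{Q_p^2}+\frac{Q^4}{2\tilde s^2}\Big],\\
\varphi(p)&=\frac6{\pi^2T}\ln\big(1+e^{-p/2T}\big).
\end{split}
\label{W}
\end{equation}
Within the same error, $m^2/Q^2$ may be written as $m^2/(Q^2+m^2)$. The density $\varphi$ is normalized and bounded by $C/T$, and $Q^2/Q_p^2=Q^2M^2/(2Ep)^2+Q^2/2Ep$. It follows that $W$ decreases from 1 to 0 and that
\begin{equation}
1-W\le C\eps\,Q/T\,.
\label{1W}
\end{equation}

\paragraph{Intermediate transfers, $\eps^{1/2}T<Q<\eps^{-1/4}T$.}
Let $\Omega=\eps^{-3/4}Q$. The interval $|\omega|<\Omega$ lies inside the physical region, because there $(Q^2+4M^2)q^2/Q^2={\cal O}(\eps^{1/2}E^2)$. On this interval
\[
\frac{L_i}{4P^2}=\frac{Q^2}{q^2}\Big[1-\frac{E\omega}{P^2}+{\cal O}(\eps^{1/2})\Big],
\]
and the last term is even in $\omega$. In $1+n_B=\frac12+\frac12\coth(\omega/2T)$, the second term survives only in combination with the odd term. It then gives a relative correction of order $(\Omega+T)/E={\cal O}(\eps)$. Both $\Im D_T$ and $-\Im D_L$ are positive for $\omega>0$, so there are no cancellations. This interval therefore agrees with the corresponding part of (\ref{eik}) to relative accuracy $\eps^{1/2}$. That part is at most of order one, by (\ref{inf}).

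For the tails, note that in the whole physical region
\begin{equation}
0\le L_i\le2X\,,\qquad(2E-\omega)^2\,\big|\omega(1+n_B)\big|\le CE^2(|\omega|+T)\,.
\label{crude}
\end{equation}
For $|\omega|>\Omega\ge\eps^{-1/4}T$, Eq.~(\ref{b2}) gives $|1/D_i|\ge Q^2/2g^2$. Then (\ref{b1}) gives $|\Im D_i|\le CT\ell/(\nf Q^2|\omega|)$. The tails of the $\omega$ integrals in (\ref{rate}) and in (\ref{eik}) thus contribute at most $CT\ln(1/\eps)/(\nf\Omega)$ per unit $Q^2$. Over the region this adds up to ${\cal O}(\eps^{1/2}\ln\frac1\eps)$.

The sum rule (\ref{sumrule}) can therefore be used in this region. By (\ref{1W}), inserting a factor $W$ costs only ${\cal O}(\eps^{3/4})$.

\paragraph{Small transfers, $Q<\eps^{1/2}T$.}
By (\ref{crude}), the contribution per unit $Q^2$ is at most $C\int_0^\infty d\omega\,(\omega+T)(Q^2/q^2)\Im F$. The first term is at most $C/\nf$ by the sum rule. In the second use $Q^2/q^2\le Q/2\omega$, the dispersion relation at $\omega=0$, and (\ref{DT0}):
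\[
\int_0^\infty\frac{d\omega}\omega\Im F=\frac\pi2\big[F(0)-F(\infty)\big]\le\frac\pi2\Big[D_T(0)+\frac{g^2}{Q^2}\Big]\le\frac C{\nf Q^2}\,.
\]
The whole region is thus ${\cal O}(\eps^{1/2})$. The same region contributes only ${\cal O}(\eps)$ to the integral (\ref{inf}).

\paragraph{The result.}
Adding the three regions, the energy loss of a heavy quark at leading order in $1/\nf$ is
\begin{equation}
\boxed{\ \frac{dE}{dx}=\frac{C_F}2\int_0^{4E^2}\!dQ^2\,\frac{\alpha(Q^2)\,m^2(Q^2)}{Q^2+m^2(Q^2)}\,W(Q^2)
+{\cal O}\Big(\frac{T^2}{\nf}\,\eps^{1/2}\ln\frac1\eps\Big),\ }
\label{main}
\end{equation}
with $m^2(Q^2)=\frac\pi3\nf\,\alpha(Q^2)T^2$ and $W$ from (\ref{W}). The formula holds for any ratio $ET/M^2$. The running of the coupling is important when $\alpha\nf\ln(1/\eps)$ is held fixed as $\alpha\nf\to0$. In that regime the remainder is smaller than any power of $\alpha\nf$, so (\ref{main}) contains the entire weak-coupling series.

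To compare with earlier work, write the integral as $-(2\pi C_F\sigma/b_0)\int SW\,d\alpha$ and integrate by parts. This produces $\int\alpha W\,dS+\int\alpha S\,dW$. By (\ref{1W}), $\int(1-W)\,dS={\cal O}(\eps)$, and by partial integration the same is true of $\int(1-S)\,|dW|$. Within the error of (\ref{main}), therefore,
\begin{equation}
\frac{dE}{dx}=\frac{2\pi C_F\sigma}{b_0}\,(\bar\alpha_s-\bar\alpha_h)\,,\qquad
\bar\alpha_s=\int\alpha\,dS\,,\qquad\bar\alpha_h=-\int\alpha\,dW\,.
\label{avg}
\end{equation}
The structure of (\ref{peshier}) thus survives to all orders. Each coupling is replaced by an average over a known distribution of virtualities, as is familiar from scale setting in the vacuum \cite{BLM}.

The soft average follows from the moments of $dS$, whose generating function is $\int e^{u\tau}dS=\pi u/\sin\pi u$. As an asymptotic series,
\begin{equation}
\bar\alpha_s=\frac{\pi\partial_\tau}{\sin\pi\partial_\tau}\,\alpha\,\bigg|_{\tau=0}
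=\alpha_*\Big[1+\frac{\pi^2}3(b_0\alpha_*)^2-\frac{5\pi^2}6(b_0\alpha_*)^3+\dots\Big].
\label{soft}
\end{equation}
For the hard average, Eq.~(\ref{W}) gives the generating function
\begin{equation}
H(u)=-\int Q^{2u}\,dW=\int_0^\infty dp\,\varphi(p)\,Q_p^{2u}\bigg[\frac1{1+u}+\frac{u}{2(2+u)}\,\frac{Q_p^4}{\tilde s^2}\bigg].
\label{H}
\end{equation}
Define the hard scale and the variance by $\ln Q_h^2=H'(0)$ and $V=(\ln H)''(0)$, and let $\alpha_h=\alpha(Q_h^2)$. Expanding $\alpha=\alpha_h/[1+b_0\alpha_h\ln(Q^2/Q_h^2)]$ gives $\bar\alpha_h=\alpha_h[1+V(b_0\alpha_h)^2+\dots]$, where all further coefficients are central moments generated by $H$. Equation (\ref{avg}) becomes
\begin{equation}
\boxed{\ \frac{dE}{dx}=\frac{2\pi\nf T^2}9\bigg[\alpha_*\alpha_h\ln\frac{Q_h^2}{m_*^2}
+b_0\Big(\frac{\pi^2}3\,\alpha_*^3-V\alpha_h^3\Big)+{\cal O}(b_0^2\alpha^4)\bigg],\ }
\label{nnlo}
\end{equation}
up to the power corrections in (\ref{main}). The omitted terms contain no large logarithms, and there are no odd powers of $g$.

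Closed forms follow from $\int dp\,\varphi\,p^u=(2T)^uG(u)$, where $G(u)=\Gamma(1+u)\,\eta(2+u)/\eta(2)$ and $\eta(u)=(1-2^{1-u})\zeta(u)$. One has $G'(0)=c_0+\ln2$ and
\[
v_0\equiv(\ln G)''(0)=\frac{\pi^2}6+(\ln\zeta)''(2)-2\ln^22\approx1.569\,.
\]
For $E\gg M^2/T$, where $Q_p^2=2Ep$,
\begin{equation}
\begin{gathered}
H=(4ET)^u\,G(u)\Big[\frac1{1+u}+\frac u{2(2+u)}\Big],\\
Q_h^2=8e^{c_0-3/4}ET\approx1.20\,ET\,,\qquad V=v_0+\tfrac{19}{16}\approx2.76\,.
\end{gathered}
\label{hi}
\end{equation}
For $M\ll E\ll M^2/T$, where $Q_p=2Ep/M$,
\begin{equation}
\begin{gathered}
H=\Big(\frac{4ET}M\Big)^{2u}\frac{G(2u)}{1+u}\,,\\
Q_h=8e^{c_0-1/2}\,\frac{ET}M\approx1.54\,\frac{ET}M\,,\qquad V=4v_0+1\approx7.27\,.
\end{gathered}
\label{lo}
\end{equation}

Two checks are available at order $\alpha^2$, where $m_*^2=m_D^2/2$. With (\ref{hi}), the logarithm in (\ref{nnlo}) equals $\ln(ET/m_D^2)+4\ln2-\frac34+c_0$, which is the large-$\nf$ limit of (\ref{pp}). With (\ref{lo}), it reproduces the constant $B(1)=0.629$ of Braaten and Thoma \cite{BT}, in the form $4\sqrt{2/3}\,e^{c_0-1/2}$.

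Beyond that order, Eq.~(\ref{nnlo}) determines the large-$\nf$ part of the unknown term ${\cal O}(\alpha\ln)$ in (\ref{pp}), as well as the constant of the same order in $\alpha$. It also removes the restriction to small $\alpha\ln(ET/m_D^2)$. In the $\overline{\rm MS}$ scheme and for $E\gg M^2/T$, the two couplings are to be taken at
\[
e^{-5/3}m_*^2\approx0.19\,m_*^2\qquad\mbox{and}\qquad e^{-5/3}Q_h^2\approx0.23\,ET\,.
\]
The soft scale is about one tenth of the leading order $m_D^2$.

\section{Conclusions}

The energy loss due to one dressed gluon exchange obeys the exact sum rule (\ref{sumrule}). At high energy the screening by the medium enters only through the asymptotic mass, and the coupling runs as in the vacuum even below the temperature. This supports Peshier's claim that a soft scale sets the coupling. It identifies that scale as the self-consistent asymptotic mass (\ref{mstar}), rather than the Debye mass.

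At large $\nf$ the sum rule leads to the total energy loss of an ultrarelativistic heavy quark, Eq.~(\ref{main}), to all orders in $\alpha\nf$ and with a power-suppressed remainder. Its expansion contains the results of Braaten and Thoma and of Peign\'e and Peshier as the first term. It supplies the terms with the highest power of $\nf$ at every higher order, given explicitly through $\alpha^3$ in (\ref{nnlo}).

The corrections that are subleading in $1/\nf$ have not been calculated here. For realistic $\nf$, Eq.~(\ref{qcd}) is established only for the dressed exchange. A complete calculation at finite $\nf$ would have to include gluon emission, and it must reduce to (\ref{main}) as $\nf\to\infty$.

\end{document}
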